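\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Hyperfine splitting at arbitrary coupling]{Hyperfine splitting at arbitrary coupling in non-relativistic QED: the ground state of dressed positronium}
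\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two spin-$\frac12$ particles of equal masses and opposite charges are coupled to the quantized electromagnetic field, without infrared cutoff. For every value of the fine-structure constant and of the ultraviolet cutoff, we prove that the Hamiltonian at zero total momentum has exactly one ground state, and that every non-zero total momentum costs energy. Uniqueness persists for nearby momenta and mass ratios. The proof is a Perron--Frobenius argument in a semifinite von Neumann algebra. It also gives the energy inequality, and excludes degenerate ground states, for $N$ electrons and $N$ positrons with spin and Fermi statistics.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the lowest level of a neutral two-body atom in non-relativistic QED, outside the perturbative regime. We first recall what Quantum Mechanics says when photons are ignored (see \cite{BS}). Two particles with masses $m_1,m_2$, reduced mass $\mu$ and opposite unit charges are described by the relative Hamiltonian
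\[
\frac{p^2}{2\mu}-\frac{\alpha}{|r|},
\]
where $\alpha$ is the fine-structure constant and $\hbar=c=1$. If both particles have spin $\frac12$, the lowest eigenvalue $-\mu\alpha^2/2$ has multiplicity four. Fermi's contact term $\frac{2\pi\alpha}{3m_1m_2}\,\sigma^{(1)}\cdot\sigma^{(2)}\delta(r)$, taken to first order, puts the singlet below the triplet. This is the \emph{hyperfine splitting}. In hydrogen it produces the 21-cm line. In positronium, where $m_1=m_2$, it places parapositronium below orthopositronium.

In non-relativistic QED no contact term is added. The spins interact by exchanging photons, and the ground state energy $E(P)$ at total momentum $P$ lies at the edge of the continuous spectrum. Amour, Gr\'ebert and Guillot \cite{AGG} showed that $E(P)$ is an eigenvalue for small coupling and small $P$. Amour and Faupin proved that its multiplicity is less than four \cite{AF1}, and later that it equals one \cite{AF2}. These two theorems allow any masses, but they are perturbative. The ultraviolet cutoff is $\Lambda_0\alpha^2$, and $\alpha$ must be small depending on $\Lambda_0$.

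As noted in \cite{AF1}, the natural route to uniqueness would be to show that $e^{-tH}$ improves positivity. This is known for spinless particles \cite{Hi}. With spin, the functional integral of \cite{HL} has a complex integrand, and for a single spin $\frac12$ uniqueness is ruled out by Kramers' theorem \cite{LMS2}. The lack of positivity also affects the existence problem. Loss, Miyao and Spohn \cite{LMS1} obtained ground states of moving atoms at arbitrary coupling under two hypotheses, a binding condition and the \emph{energy inequality}
\begin{equation}\label{eq:EI}
E(0)\le E(P).
\end{equation}
They proved \eqref{eq:EI} for spinless particles, and left it open both for spin and for Fermi statistics.

We settle these questions for equal masses. For all $\alpha>0$ and all cutoffs we prove the energy inequality (strictly, if $P\neq0$), a binding inequality with the full Bohr energy, and
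\[
\dim\mathrm{Ker}\,(H(0)-E(0))=1 .
\]
In particular the physical value of $\alpha$, with a cutoff of the order of the electron mass, is covered. To our knowledge, uniqueness at all couplings was not known for any atom with spin in the standard model of non-relativistic QED.

The positivity comes from charge conjugation. In a given vector potential, the Pauli operator of a positron is the time reverse of that of an electron. A wave function of the pair can therefore be read as the kernel of an operator, on which the two Pauli operators act from the left and from the right. The semigroup then preserves positivity \emph{in the sense of operators}.

This idea has two ancestors. One is Lieb's spin reflection positivity for the Hubbard model \cite{L3}. It was extended to phonons by Freericks and Lieb \cite{FL}, and by Miyao \cite{Mi} to a finite lattice coupled to photons through Peierls phases. The other is the mass inequalities of Weingarten, Witten and Nussinov in QCD \cite{We,NL}. Applied to the formal path integral of QED, they indicate that parapositronium is not heavier than orthopositronium \cite{CLT}. Perron--Frobenius theory for operator algebras goes back to Gross \cite{Gr}; see also \cite{AH}.

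Three further points are needed here. At fixed total momentum the kernels are not Hilbert--Schmidt, so we use the algebra of covariant operators and its trace per unit volume, familiar from disordered systems \cite{BES}. Next, the semigroup has to be shown ergodic, and this is where the coupling of the spins to the field enters. Finally, binding has to be proved for two mobile particles with spin. We deduce it from the Wigner--Yanase concavity theorem.

The method has limits. It reaches unequal masses only in a neighborhood of $m_1=m_2$, whose size we do not estimate. We do not prove uniqueness at arbitrary coupling for the mass ratio of hydrogen. Note also that the model contains no pair annihilation, so that positronium is stable in it.

\section{Definition of the model and statement of the main results}

\subsection{Definition of the model}

Fix $\alpha>0$ and $\Lambda>0$, and put $g:=\alpha^{1/2}$. Let $\cH_\ph$ be the symmetric Fock space over $\mathrm L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. We write
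\[
H_\ph:=\d\Gamma(|k|),\qquad P_\ph:=\d\Gamma(k),\qquad \cN:=\d\Gamma(1),\qquad \Phi(h):=a^*(h)+a(h).
\]
The fields are $A_j(x):=\Phi(h^A_j(x))$ and $B_j(x):=\Phi(h^B_j(x))$, where
\[
h^A(x,k,\lambda):=\frac{1}{2\pi}\frac{\mathbf 1_{|k|\le\Lambda}}{|k|^{1/2}}\,\varepsilon^\lambda(k)\,e^{-\i k\cdot x},
\qquad h^B(x,k,\lambda):=-\i k\wedge h^A(x,k,\lambda),
\]
and $\varepsilon^1(k),\varepsilon^2(k),k/|k|$ is a real orthonormal basis. The Hamiltonian of the atom acts on $\mathrm L^2(\R^6;\C^2\otimes\C^2)\otimes\cH_\ph$ as
\begin{align*}
H^{\mathrm{SM}}:={}&\frac{(p_1-gA(x_1))^2-g\sigma^{(1)}\cdot B(x_1)}{2m_1}
+\frac{(p_2+gA(x_2))^2+g\sigma^{(2)}\cdot B(x_2)}{2m_2}\\
&+H_\ph-\frac{\alpha}{|x_1-x_2|},
\end{align*}
where $\sigma^{(1)},\sigma^{(2)}$ are the Pauli matrices of the two particles. This is the Hamiltonian of \cite{AF1} before rescaling, with an arbitrary cutoff.

\subsection{Fiber decomposition}

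Put $r:=x_1-x_2$ and $p:=-\i\nabla_r$. Conjugation by $e^{\i x_2\cdot P_\ph}$ and a Fourier transform in $x_2$ turn $H^{\mathrm{SM}}$ into $\int^\oplus H(P)\,\d P$, as in \cite{LMS1}. The fibers act on $\cH:=\mathrm L^2(\R^3;\C^2\otimes\C^2)\otimes\cH_\ph$ and are given by
\begin{equation}\label{eq:HP}
H(P)=\frac{v_1^2-g\sigma^{(1)}\cdot B(r)}{2m_1}+\frac{v_2^2+g\sigma^{(2)}\cdot B(0)}{2m_2}+H_\ph-\frac{\alpha}{|r|},
\end{equation}
with
\[
v_1:=p-gA(r),\qquad v_2:=p+P_\ph-P-gA(0).
\]
We read \eqref{eq:HP} as a quadratic form on
\[
\cD:=D(p)\cap D(P_\ph)\cap D(H_\ph^{1/2}).
\]
It is closed and bounded below for all values of the parameters (Lemma \ref{lm:forms}). We set
\[
E(P):=\inf\spec H(P),\qquad \Sigma(P):=\inf\spec\big(H(P)+\alpha|r|^{-1}\big).
\]
Thus $\Sigma(P)$ is the lowest energy when the Coulomb attraction is removed and the coupling to photons is kept. The masses are added as subscripts when necessary.

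\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\alpha,\Lambda,m>0$ be arbitrary. In {\rm(i)--(iii)}, let $m_1=m_2=m$.
\begin{itemize}
\item[(i)] $E(0)$ is a simple eigenvalue of $H(0)$. The ground state $\Psi$ has total angular momentum zero, and $\la\Psi,\sigma^{(1)}\cdot\sigma^{(2)}\Psi\ra<0$.
\item[(ii)] $E(0)<E(P)\le E(0)+P^2/4m$ for every $P\ne0$.
\item[(iii)] $E(0)\le\inf_P\Sigma(P)-m\alpha^2/4$. Moreover, $E(P)$ is an eigenvalue of finite multiplicity whenever $|P|<m\min(\alpha,2)$.
\item[(iv)] There is $\delta>0$ such that $E_{m_1,m_2}(P)$ is a simple eigenvalue of $H_{m_1,m_2}(P)$ whenever $|m_1-m|+|m_2-m|+|P|<\delta$.
\end{itemize}
\end{theorem}

The binding inequality in (iii) is the analogue, for two mobile particles, of the bound of Griesemer, Lieb and Loss \cite{GLL} for a fixed nucleus.

The positivity argument is compatible with the Pauli principle. Let $\mathfrak h_N:=\bigwedge^N\mathrm L^2(\R^3;\C^2)$. On $\mathfrak h_N\otimes\mathfrak h_N\otimes\cH_\ph$ consider $N$ electrons at $x_1,\dots,x_N$ and $N$ positrons at $y_1,\dots,y_N$:
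\begin{align*}
H_N:={}&\frac1{2m}\sum_{i=1}^N\Big[(p_{x_i}-gA(x_i))^2-g\sigma_i\cdot B(x_i)+(p_{y_i}+gA(y_i))^2+g\sigma'_i\cdot B(y_i)\Big]+H_\ph\\
&+\sum_{i<j}\Big(\frac{\alpha}{|x_i-x_j|}+\frac{\alpha}{|y_i-y_j|}\Big)-\sum_{i,j}\frac{\alpha}{|x_i-y_j|}.
\end{align*}
This operator and its fibers $H_N(P)$ are again defined by their forms. Let $E_N(P):=\inf\spec H_N(P)$.

\begin{theorem}\label{thm:N}
Let $N\ge1$ and $\alpha,\Lambda,m>0$ be arbitrary.
\begin{itemize}
\item[(i)] $E_N(0)\le E_N(P)$ for all $P$, and $\dim\mathrm{Ker}\,(H_N(0)-E_N(0))\le1$.
\item[(ii)] Let $U:\R^3\to\R$ be measurable, locally bounded and bounded below. Then the ground state space of $H_N+\sum_i(U(x_i)+U(y_i))$ has dimension at most one.
\end{itemize}
\end{theorem}

Here is an outline of the proof of Theorem \ref{thm:main}. We identify $\cH$ with $\mathrm L^2(\cM,\tau)$ for a von Neumann algebra $\cM$ with a trace $\tau$. For equal masses,
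\[
H(0)X=hX+Xh+H_\ph X-\alpha|r|^{-1}X,
\]
where $h$ is the Pauli operator of the electron. The Coulomb potential has a positive Fourier transform, and it follows that $e^{-tH(0)}$ is completely positive. This gives \eqref{eq:EI}. It also shows that the projection onto the kernel of a positive ground state commutes with $H(0)$. Such a projection is a conserved quantity built from the electron and the vector potential alone. We show that it must be trivial, which gives uniqueness. Existence then follows from the binding inequality and a compactness argument.

\subsection{Organization of the paper}

Section \ref{s:cone} constructs the cone and proves that the semigroup preserves it. Section \ref{s:erg} treats ergodicity and Section \ref{s:bind} the binding energy. Theorems \ref{thm:main} and \ref{thm:N} are proved in Sections \ref{s:proof} and \ref{s:N}. Technical lemmata are gathered in Appendix \ref{s:app}. The letters $c$ and $C$ stand for positive constants whose values may change.

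\section{The cone of positive kernels}\label{s:cone}

We use the Schr\"odinger representation of the field (see \cite[Chapter I]{Si}). Identify a one-photon function $f$ with the transverse vector field $\sum_\lambda f(k,\lambda)\varepsilon^\lambda(k)$. Let $\mathfrak r$ be the real subspace of vector fields with $f(-k)=\overline{f(k)}$. It contains $h_j^A(x)$ and $h_j^B(x)$, and it is invariant under $e^{-\i k\cdot a}$ and $e^{-t|k|}$.

We may then take $\cH_\ph=\mathrm L^2(Q)$, where $Q$ is a space of distributions with a Gaussian probability measure, $\Omega=1$, and the $\Phi(f)$, $f\in\mathfrak r$, are real multiplication operators. Space translations $T_a$ act on $Q$ and preserve the measure. We have $e^{-\i a\cdot P_\ph}F=F\circ T_a$ and $A(x)=A(0)\circ T_x$, and likewise for $B$. The operator $e^{-tH_\ph}$ commutes with translations and maps non-negative functions to non-negative functions.

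Let $\fs$ be a separable Hilbert space, let $\mathfrak S_2(\fs)$ be the Hilbert--Schmidt operators on $\fs$, and set
\[
\cK:=\mathrm L^2\big(\R^3\times Q;\mathfrak S_2(\fs)\big).
\]
To $X\in\cK$ we attach the random kernel $X_q(x,y):=X(x-y,T_yq)$. Composition and adjoint of kernels read
\[
(XY)(r,q)=\int X(r-s,T_sq)\,Y(s,q)\,\d s,\qquad X^*(r,q)=X(-r,T_rq)^*.
\]
Let $\mathfrak A\subset\cK$ consist of the bounded functions vanishing for large $|r|$. It is a Hilbert algebra. Indeed, $\la X,Y\ra=\la Y^*,X^*\ra$ by invariance of the measure, $\la XY,Z\ra=\la Y,X^*Z\ra$ by Fubini's theorem, $Y\mapsto XY$ is bounded by Schur's test, and an approximate identity shows that products are dense. We write $JX:=X^*$.

We recall the standard theory of Hilbert algebras \cite[Part I, Chapters 5 and 6]{Di}, \cite{Ne}. The left multiplications generate a von Neumann algebra $\cM$ with a faithful normal semifinite trace $\tau$. The right multiplications generate its commutant $\cM'=J\cM J$. The space $\cK$ is identified with $\mathrm L^2(\cM,\tau)$, whose elements are closed operators affiliated with $\cM$, and $\la X,Y\ra=\tau(X^*Y)$. The positive elements form a closed convex cone $\cP$, which is the closure of $\{YY^*:Y\in\mathfrak A\}$. We shall use the following facts.
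\begin{itemize}
\item[(C1)] $\cP$ is self-dual. Every $X=X^*$ equals $X_+-X_-$ with $X_\pm\in\cP$ orthogonal, and $|X|=X_++X_-$.
\item[(C2)] For $b\in\cM$, the map $X\mapsto bXb^*=bJbJX$ preserves $\cP$.
\item[(C3)] Two elements of $\cP$ are orthogonal if and only if their support projections are orthogonal.
\item[(C4)] Replacing $\fs$ by $\fs\otimes\C^n$ replaces $\cM$ and $\cK$ by $n\times n$ matrices over them. By the polar decomposition, for $X\in\cK$ and $s>0$ the matrices
\begin{equation}\label{eq:XY}
\mathbf X:=\begin{pmatrix}|X^*|&X\\X^*&|X|\end{pmatrix},\qquad
\mathbf Y_s:=\begin{pmatrix}s|X^*|&-X\\-X^*&s^{-1}|X|\end{pmatrix}
\end{equation}
are positive. Both $|X|$ and $|X^*|$ have the same norm as $X$.
\end{itemize}

\begin{lemma}\label{lm:cone}
The operators $e^{-tH_\ph}$, $t\geq0$, and $e^{\i k\cdot r}$, $k\in\R^3$, preserve $\cP$.
\end{lemma}

\begin{proof}
For $f\in C_c(\R^3;\fs)$, put $[f,X](q):=\iint\la f(x),X_q(x,y)f(y)\ra\,\d x\,\d y$. The map $X\mapsto[f,X]$ is continuous from $\cK$ to $\mathrm L^2(Q)$. Let $\cP'$ be the set of $X$ such that $[f,X]\ge0$ a.e., for every $f$. It is closed and contains $YY^*$ for $Y\in\mathfrak A$, so $\cP\subset\cP'$.

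Let $X,Y\in\cP'$ and let $V$ be a cube. For almost every $q$, the kernels $X_q,Y_q$ define positive Hilbert--Schmidt operators on $\mathrm L^2(V;\fs)$. The trace of their product is non-negative. Averaging over $q$ and dividing by $|V|$ gives
\[
\int\frac{|V\cap(V+r)|}{|V|}\,\la X(r,\cdot),Y(r,\cdot)\ra\,\d r\ge0 .
\]
As $V\uparrow\R^3$ we get $\la X,Y\ra\ge0$. Since $\cP$ is self-dual, $\cP'=\cP$. The lemma now follows from $[f,e^{-tH_\ph}X]=e^{-tH_\ph}[f,X]$ and $[f,e^{\i k\cdot r}X]=[e^{-\i k\cdot x}f,X]$.
\end{proof}

The translations $e^{\i a\cdot p}$ commute with right multiplications. So does $X(r,q)\mapsto F(T_rq)X(r,q)$, for any bounded measurable operator-valued function $F$. These operators therefore belong to $\cM$. In particular $p$, $A(r)$ and $B(r)$ are affiliated with $\cM$. From $(Je^{-\i a\cdot p}JX)(r,q)=X(r+a,T_{-a}q)$ and the definition of $J$, we find
\begin{equation}\label{eq:J}
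JpJ=p+P_\ph,\qquad JA(r)J=A(0),\qquad JB(r)J=B(0).
\end{equation}
Also, $J$ commutes with $H_\ph$ and with $|r|$.

Now let $\fs=\C^2$. Time reversal $\Theta v:=\sigma_2\bar v$ satisfies $\Theta\sigma\Theta^{-1}=-\sigma$. The map $u\otimes v\mapsto|u\ra\la\Theta v|$ identifies $\cH$ with $\cK$, and the spin singlet becomes a multiple of the unit matrix. We have $\sigma^{(1)}X=\sigma X$ and $\sigma^{(2)}X=-X\sigma$, that is, $J\sigma^{(1)}J=-\sigma^{(2)}$. With
\[
h_{m,P}:=\frac{(p-P-gA(r))^2-g\sigma\cdot B(r)}{2m},
\]
Equations \eqref{eq:HP} and \eqref{eq:J} give the identity on which the paper rests:
\begin{equation}\label{eq:LR}
H_{m_1,m_2}(P)=h_{m_1,0}+Jh_{m_2,P}J+H_\ph-\frac{\alpha}{|r|}.
\end{equation}

We need a matrix version. Take masses $m_1,\dots,m_n$ and momenta $P_1,\dots,P_n$. Let $\fs=\C^2\otimes\C^n$, $\mathbf m:=\mathrm{diag}(m_i)$, $\bP:=\mathrm{diag}(P_i)$, $\mathbf h:=\mathrm{diag}(h_{m_i,P_i})$, and
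\begin{equation}\label{eq:bH}
\bH:=\mathbf h+J\mathbf hJ+H_\ph-\frac{\alpha}{|r|}.
\end{equation}
We keep the notation $\cD$ for its form domain. The operator $\bH$ acts separately on each entry of an $n\times n$ matrix. On the entry $(i,j)$ it acts by
\[
H_{ij}:=e^{\i P_i\cdot r}H_{m_i,m_j}(P_j-P_i)e^{-\i P_i\cdot r},
\]
and $H_{ji}=JH_{ij}J$.

\begin{proposition}\label{prop:pos}
For $t\geq 0$, $e^{-t\bH}$ preserves $\cP$. The same holds if the Coulomb term is deleted from \eqref{eq:bH}.
\end{proposition}

\begin{proof}
Consider the form $\sum_j\|(2\mathbf m)^{-1/2}(p-\bP-gA(r))_jX\|^2$ on $D(p)\cap D(A(r))$. It is closable, being a sum of squares of symmetric operators. Let $K\ge0$ be the operator of its closure. The form is invariant under the unitaries of $\cM'$, so $e^{-tK}\in\cM$. Hence $K$ and $JKJ$ commute, and their form sum generates $X\mapsto e^{-tK}Xe^{-tK}$. This map preserves $\cP$ by (C2).

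We claim that
\begin{equation}\label{eq:dom}
D(K^{1/2})\cap JD(K^{1/2})\cap D(H_\ph^{1/2})=\cD .
\end{equation}
The inclusion $\supset$ holds because $D(H_\ph^{1/2})\subset D(A(r))$ and $J\cD=\cD$. If $X$ belongs to the left side, then $A(r)X$ and the distribution $(p-\bP-gA(r))X$ are square integrable, so $X\in D(p)$. The same argument for $JX$ gives $X\in D(p+P_\ph)$. This proves \eqref{eq:dom}. By Lemma \ref{lm:cone} and Kato's product formula for form sums \cite[Theorem S.21]{RS}, the semigroup generated by $K+JKJ+H_\ph$ preserves $\cP$.

For $\ell\ge1$, put
\[
b_\ell:=-\frac{g}{2\mathbf m}\,\sigma\cdot B(r)\,\mathbf 1_{|B(r)|\le\ell}\in\cM,\qquad
w_\ell(r):=\alpha\,\frac{1-e^{-\ell|r|}}{|r|}.
\]
The semigroup generated by $b_\ell+Jb_\ell J$ preserves $\cP$ by (C2). The Fourier transform of $w_\ell$ is a positive multiple of $k^{-2}-(k^2+\ell^2)^{-1}$, which is positive and integrable. So $w_\ell$ preserves $\cP$ by Lemma \ref{lm:cone}, and so does $e^{tw_\ell}$. By Trotter's formula, the semigroup generated by
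\[
\bH_\ell:=K+JKJ+H_\ph+b_\ell+Jb_\ell J-w_\ell
\]
preserves $\cP$. Now $|B|\mathbf 1_{|B|>\ell}\le B^2/\ell$ and $e^{-\ell|r|}/|r|\le1/(\ell r^2)$. By $B^2\le C(H_\ph+1)$ and Hardy's inequality, the form $\bH-\bH_\ell$ is $O(1/\ell)$ in the norm of $\cD$. Thus $\bH_\ell\to\bH$ in the norm resolvent sense, with a common lower bound. Since $\cP$ is closed, the first claim follows. For the second, omit $w_\ell$.
\end{proof}

As a first consequence we obtain the energy inequality, in a form that includes a mass inequality of Weingarten--Witten--Nussinov type.

\begin{corollary}\label{cor:EI}
For all $m_1,m_2>0$ and $P\in\R^3$,
\[
2E_{m_1,m_2}(P)\ge E_{m_1,m_1}(0)+E_{m_2,m_2}(0).
\]
The same inequality holds for $\Sigma$.
\end{corollary}

\begin{proof}
Take $n=2$, $P_1=0$, $P_2=P$, and $X\in\cH$. With the notation \eqref{eq:XY}, Proposition \ref{prop:pos} gives $\la\mathbf Y_s,e^{-t\bH}\mathbf X\ra\ge0$, that is,
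\begin{equation}\label{eq:CS}
2\la X,e^{-tH_{12}}X\ra\le s\big\la|X^*|,e^{-tH_{11}}|X^*|\big\ra+s^{-1}\big\la|X|,e^{-tH_{22}}|X|\big\ra .
\end{equation}
Write $E_i:=E_{m_i,m_i}(0)$ and choose $s=e^{t(E_1-E_2)/2}$. The right side is then at most $2e^{-t(E_1+E_2)/2}\|X\|^2$. Since $H_{12}=H_{m_1,m_2}(P)$, this is the claim. The proof for $\Sigma$ is identical.
\end{proof}

\section{Ergodicity of the semigroup}\label{s:erg}

In this section and the next, all masses are equal to $m$.

\begin{lemma}\label{lm:kernel}
Let $Y\in\cP$ be an eigenvector of $\bH$, and let $\Pi\in\cM$ be the projection onto the kernel of the operator $Y$. Then $\Pi$, acting by left multiplication, commutes with $\bH$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:pos} to the list $P_1,\dots,P_n$ repeated twice. It shows that $e^{-t\bH}$, applied to each entry, preserves positive $2\times2$ matrices over $\cK$.

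Let $X=\Pi X$. The support of $|X^*|$ lies under $\Pi$, so $|X^*|\perp Y$. As $Y$ is an eigenvector, the positive element $e^{-t\bH}|X^*|$ is also orthogonal to $Y$. By (C3), $(1-\Pi)e^{-t\bH}|X^*|=0$.

Let $\mathbf Z\ge0$ be obtained by applying $e^{-t\bH}$ to the entries of $\mathbf X$, and let $\Pi':=\mathrm{diag}(1-\Pi,0)$. We have shown that $\Pi'\mathbf Z\Pi'=0$. Hence $\Pi'\mathbf Z^{1/2}=0$ and $\Pi'\mathbf Z=0$. The upper right entry of this equation is $(1-\Pi)e^{-t\bH}X=0$. So the self-adjoint operators $e^{-t\bH}$ leave the range of $\Pi$ invariant, and therefore commute with $\Pi$.
\end{proof}

The next lemma determines all such projections. Its last step would fail without the Zeeman term.

\begin{lemma}\label{lm:irred}
Let $\Pi\in\cM$ be a projection commuting with $\bH$. Then $\Pi$ is a constant matrix $1\otimes\pi_0$ on $\C^2\otimes\C^n$, and $\pi_0$ commutes with the components of $\bP$.
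\end{lemma}

\begin{proof}
We have $\Pi\cD\subset\cD$. We say that $\Pi$ commutes with a form $\mathfrak q$ on $\cD$ if $\mathfrak q(\Pi X,Y)=\mathfrak q(X,\Pi Y)$ for all $X,Y\in\cD$. The operators $JKJ$ and $J\sigma\cdot B(r)J$ are affiliated with $\cM'$. So $\Pi$ commutes with the form $J\mathbf hJ$, and hence with the form
\[
\bH':=\mathbf h+H_\ph-\alpha|r|^{-1}.
\]

\emph{Step 1: $\Pi$ does not act on the photons.} Let $f\in\mathfrak r$ have compact support in $\R^3\setminus\{0\}$, and let $W:=e^{\i\Phi(f)}$. This unitary belongs to $\cM'$, so it commutes with $\Pi$ and with $\mathbf h$. From $W^*a_\lambda(k)W=a_\lambda(k)+\i f(k,\lambda)$ we see that $W\cD=\cD$ and
\[
W^*\bH'W-\bH'=\Phi(\i|k|f)+\big\||k|^{1/2}f\big\|^2 .
\]
Therefore $\Pi$ commutes with $\Phi(\i|k|f)$ on $\cD$. Since $\cD$ is a core for this operator, $\Pi$ commutes with $e^{\i\Phi(\i|k|f)}$.

The real span of the functions $f$ and $\i|k|f$ is dense in the one-photon space. By irreducibility of the Fock representation, $\Pi$ commutes with all bounded operators on $\cH_\ph$. It also commutes with right multiplication by constant matrices. Hence
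\[
\Pi=\pi\otimes1\otimes1\quad\text{on}\quad\cK=\mathrm L^2(\R^3;\fs)\otimes\bar\fs\otimes\cH_\ph .
\]
Finally, $\Pi$ commutes with $e^{\i a\cdot(p+P_\ph)}\in\cM'$ and with $e^{\i a\cdot P_\ph}$. So $\pi$ commutes with translations.

\emph{Step 2: $\pi$ is a constant matrix.} Restrict $\bH'$ to the photon vacuum. We find that $\pi$ preserves the Sobolev space $H^1$ and commutes with the form $(p-\bP)^2/2m-\alpha|r|^{-1}$. By translation invariance, it commutes with $(p-\bP)^2/2m-\alpha|r-a|^{-1}$ for every $a$. Letting $|a|\to\infty$ shows that it commutes with $(p-\bP)^2$, and hence with each $|r-a|^{-1}$.

Integrate the last relation against $\Delta f(a)$, where $f\in C_c^\infty(\R^3)$. It follows that $\pi$ commutes with $f(r)$. So $\pi$ is multiplication by a matrix-valued function, which is constant by translation invariance. This matrix commutes with $(\xi-\bP)^2$ for all $\xi\in\R^3$, and thus with $\bP$.

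\emph{Step 3: $\pi$ does not act on the spin.} The matrix $\pi$ commutes with every term of $\bH'$ other than the Zeeman term. It therefore commutes with that term too, which gives
\[
\sum_{j=1}^3[\pi,\sigma_j]\otimes B_j(r)\Omega=0 .
\]
The three vectors $B_j(r)\Omega$ are non-zero and mutually orthogonal. Hence $\pi$ commutes with $\sigma_1,\sigma_2,\sigma_3$, and $\pi=1\otimes\pi_0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $m_1=m_2=m$.
\begin{itemize}
\item[(a)] If $E(0)$ is an eigenvalue of $H(0)$, it is simple. The ground state can be chosen in $\cP$, and it has trivial kernel.
\item[(b)] If $P\ne0$, then $E(0)$ is not an eigenvalue of $H(P)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemmata \ref{lm:kernel} and \ref{lm:irred} with $n=1$, every non-zero ground state in $\cP$ has trivial kernel. By (C3), no two of them are orthogonal.

Since $H(0)$ commutes with $J$, the ground state space is spanned by self-adjoint elements. For any $X=X^*$ we have
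\begin{equation}\label{eq:abs}
\big\la|X|,e^{-tH(0)}|X|\big\ra-\la X,e^{-tH(0)}X\ra=4\la X_+,e^{-tH(0)}X_-\ra\ge0 .
\end{equation}
If $X$ is a ground state, it follows that $|X|$, $X_+$ and $X_-$ lie in the ground state space. As $X_+\perp X_-$, one of them vanishes, so $X$ or $-X$ is in $\cP$. Consequently there cannot be two orthogonal self-adjoint ground states. This proves (a).

(b) Suppose that $H(P)X=E(0)X$ with $X\ne0$. Take $n=2$, $P_1=0$, $P_2=P$. By \eqref{eq:CS} with $s=1$, the vectors $|X^*|$ and $|X|$ are ground states of $H_{11}$ and $H_{22}$. So the matrix $\mathbf X$ of \eqref{eq:XY} is a positive eigenvector of $\bH$. By Lemmata \ref{lm:kernel} and \ref{lm:irred}, its kernel projection is $1\otimes\pi_0$, and $\pi_0$ is diagonal because $P\neq0$. Neither row of $\mathbf X$ vanishes, so $\pi_0=0$. But $\mathbf X$ is orthogonal to the non-zero positive element $\mathbf Y_1$. This contradicts (C3).
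\end{proof}

\section{The binding energy}\label{s:bind}

We use the concavity theorem of Wigner and Yanase \cite{WY} and Lieb \cite{L1}, in its version for von Neumann algebras \cite{Ko}. It states that, for a faithful normal semifinite trace $\tau$, the function $(\rho,\rho')\mapsto\tau(\rho^{1/2}\rho'^{1/2})$ is jointly concave on pairs of positive elements of $\mathrm L^1(\cM,\tau)$. This function is also continuous and homogeneous of degree one. Hence, for square integrable families $Y_k,Y_k'\in\cP$,
\begin{equation}\label{eq:WY}
\Big\la\Big(\int Y_k^2\,\d k\Big)^{1/2},\Big(\int Y_k'^{\,2}\,\d k\Big)^{1/2}\Big\ra\ge\int\la Y_k,Y_k'\ra\,\d k .
\end{equation}
Our trial state is the square root of a density matrix. Trial states of this kind also occur in Lieb's work on quark models \cite{L2}.

\begin{proposition}\label{prop:bind}
If $m_1=m_2=m$, then $E(0)\le\Sigma(0)-m\alpha^2/4$.
\end{proposition}

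\begin{proof}
Let $h:=h_{m,0}$ and $H^0:=h+JhJ+H_\ph$. Given $\epsilon>0$, choose a normalized $X\in\cD$ with $\la X,H^0X\ra\le\Sigma(0)+\epsilon$. We can take $X=X^*$, because $H^0$ commutes with $J$. Inequality \eqref{eq:abs} also holds for $H^0$, so we can replace $X$ by $|X|$ and assume $X\in\cP$.

Let $\phi$ be the normalized positive ground state of $p^2/m-\alpha|r|^{-1}$. Its energy is $-m\alpha^2/4$, and its unitary Fourier transform $\hat\phi$ is even and positive. Put
\[
X_k:=e^{\i k\cdot r}X\in\cP,\qquad Z:=\Big(\int\hat\phi(k)^2X_k^2\,\d k\Big)^{1/2}\in\cP .
\]
The integral converges in $\mathrm L^1(\cM,\tau)$, and $\|Z\|=1$. We estimate the three parts of the energy of $Z$.

\emph{The Pauli operators.} For $b\in\cM$,
\[
\la Z,bZ\ra=\tau(bZ^2)=\int\hat\phi(k)^2\la X_k,bX_k\ra\,\d k .
\]
By monotone convergence this extends to non-negative operators affiliated with $\cM$. We apply it to $K$ and to the positive and negative parts of $\sigma\cdot B(r)$. We have
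\[
\la X_k,hX_k\ra=\la X,hX\ra+\frac{k\cdot\la X,v_1X\ra}{m}+\frac{k^2}{2m},
\]
and the middle term integrates to zero. Hence $Z\in D(K^{1/2})$ and $\la Z,hZ\ra=\la X,hX\ra+\|\nabla\phi\|^2/2m$. Since $JZ=Z$ and $JX=X$,
\begin{equation}\label{eq:b1}
\la Z,(h+JhJ)Z\ra=\la X,(h+JhJ)X\ra+\frac1m\|\nabla\phi\|^2 .
\end{equation}

\emph{The field energy.} For $t\ge0$, let $I_t:\mathrm L^2(Q)\to\mathrm L^2(Q\times Q)$ be the second quantization of the isometry
\[
\mathfrak r\ni f\mapsto\big(e^{-t|k|}f,\,(1-e^{-2t|k|})^{1/2}f\big)\in\mathfrak r\oplus\mathfrak r .
\]
It is isometric, real, and multiplicative on bounded functions. It intertwines the translations, and $I_0^*I_t=e^{-tH_\ph}$. Acting in the variable $q$, it is therefore an isometric $*$-homomorphism from $\mathfrak A$ into the Hilbert algebra built in the same way on $Q\times Q$. It extends to a normal trace-preserving embedding of the von Neumann algebras. In particular, $I_tZ=(\int\hat\phi(k)^2(I_tX_k)^2\,\d k)^{1/2}$. By \eqref{eq:WY} in the larger algebra,
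\[
\la Z,e^{-tH_\ph}Z\ra=\la I_0Z,I_tZ\ra\ge\int\hat\phi(k)^2\la X_k,e^{-tH_\ph}X_k\ra\,\d k=\la X,e^{-tH_\ph}X\ra .
\]
Both sides equal $1$ at $t=0$. Letting $t\downarrow0$, we get $Z\in D(H_\ph^{1/2})$ and
\begin{equation}\label{eq:b2}
\la Z,H_\ph Z\ra\le\la X,H_\ph X\ra .
\end{equation}
By \eqref{eq:dom}, $Z\in\cD$.

\emph{The Coulomb energy.} Multiplication by $e^{\i\kappa\cdot r}$ is an isometric $*$-automorphism of $\mathfrak A$. Hence $e^{\i\kappa\cdot r}Z=(\int\hat\phi(k-\kappa)^2X_k^2\,\d k)^{1/2}$, and \eqref{eq:WY} yields
\[
\la Z,e^{\i\kappa\cdot r}Z\ra\ge\int\hat\phi(k)\hat\phi(k-\kappa)\,\d k=\la\phi,e^{\i\kappa\cdot r}\phi\ra .
\]
Integrate against the Fourier transform of $w_\ell$ and let $\ell\to\infty$. This gives
\begin{equation}\label{eq:b3}
\la Z,|r|^{-1}Z\ra\ge\la\phi,|r|^{-1}\phi\ra .
\end{equation}
By \eqref{eq:b1}--\eqref{eq:b3}, $\la Z,H(0)Z\ra\le\Sigma(0)+\epsilon-m\alpha^2/4$.
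\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

It remains to construct ground states and to control them as the parameters vary. We follow the scheme of \cite{Fr,GLL,LMS1}, which combines a photon mass, the pull-through formula and compactness. The infrared bound uses the commutator $\i[H,r]$, as in \cite{BFS}. We give the details because we need two spins, uniformity in the parameters, and masses for which \eqref{eq:EI} is not available.

For $\theta=(m_1,m_2,P,\nu)$ with $0\le\nu\le1$, let
\[
H_\theta:=H_{m_1,m_2}(P)+\nu(\cN+r^2),\qquad M:=m_1+m_2 .
\]
Define $E_\theta$ and $\Sigma_\theta$ as before. We write $H_\theta(P')$ and $E_\theta(P')$ when $P$ is replaced by $P'$, and we set
\[
\eta_\theta:=E_\theta-\inf_{P'}E_\theta(P').
\]
Call $\theta$ \emph{admissible} if $E_\theta<\Sigma_\theta$ and $\eta_\theta<M/2$.

\begin{proposition}\label{prop:exist}
Every admissible $\theta_*$ with $\nu=0$ has a neighborhood $\mathcal U$ in $\{\nu\ge0\}$ with the following properties.
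\begin{itemize}
\item[(a)] The normalized ground states of the operators $H_\theta$, $\theta\in\mathcal U$, form a relatively compact subset of $\cH$.
\item[(b)] Let $\theta_n\to\theta$ in $\mathcal U$, where $\theta$ has $\nu=0$. Then any limit of normalized ground states of $H_{\theta_n}$ is a ground state of $H_\theta$.
\item[(c)] Every $H_\theta$, $\theta\in\mathcal U$, has a ground state.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmata \ref{lm:forms} and \ref{lm:slope}, there is a compact box $\mathcal U$ around $\theta_*$ on which
\begin{equation}\label{eq:U}
\Sigma_\theta-E_\theta\ge c,\qquad E_\theta(P-k)-E_\theta+|k|\ge c|k|\quad\text{for all }k .
\end{equation}
All constants below are uniform on $\mathcal U$. Let $\|\cdot\|_+$ be the norm of $\cD$ and $\|\cdot\|_-$ the dual norm. For $k\neq0$, put
\begin{align*}
R(k)&:=\big[H_\theta(P-k)-E_\theta+|k|+\nu\big]^{-1},\\
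u(k)&:=\frac{e^{-\i k\cdot r}}{m_1}\Big(v_1-\frac\i2\sigma^{(1)}\wedge k\Big)+\frac1{m_2}\Big(v_2+\frac\i2\sigma^{(2)}\wedge k\Big).
\end{align*}
Let $\Psi$ lie in a bounded spectral subspace of $H_\theta$, and set $G(k):=gR(k)u(k)\Psi$. By Lemma \ref{lm:pull},
\begin{equation}\label{eq:pull}
a_\lambda(k)\Psi=h^A(0,k,\lambda)\cdot G(k)+R(k)a_\lambda(k)(H_\theta-E_\theta)\Psi .
\end{equation}

Let $0<|k|,|k'|\le\Lambda$. By \eqref{eq:U} and Lemma \ref{lm:forms}, the form of $R(k)^{-1}$ is at least $c(|k|+\nu)\|\cdot\|_+^2$. Hence
\begin{equation}\label{eq:e1}
\|R(k)Y\|\le\frac{C}{|k|+\nu}\|Y\|_- .
\end{equation}
The operators $v_1,v_2$ are bounded from $\cH$ to the dual of $\cD$. We also have $e^{-\i k\cdot r}v_1=(v_1+k)e^{-\i k\cdot r}$ and $H_\theta(P-k)-H_\theta=(2k\cdot v_2+k^2)/2m_2$. Therefore $\|u(k)Y\|_-\le C\|Y\|$, and
\begin{align}
\|(u(k)-u(k'))Y\|_-&\le C|k-k'|\,\|(1+|r|)Y\|,\label{eq:e2}\\
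\|(H_\theta(P-k)-H_\theta(P-k'))Y\|_-&\le C|k-k'|\,\|Y\|.\label{eq:e3}
\end{align}
By the resolvent identity, $G$ is bounded and Lipschitz on $\{0<|k|\le\Lambda,\ |k|+\nu\ge\epsilon\}$, with constants at most $C_\epsilon\|(1+|r|)\Psi\|$.

(a) Let $\Psi$ be a normalized ground state of $H_\theta$. Let $f$ be the coordinate $r_j$ truncated at $\pm L$. The localization formula gives
\[
\la f\Psi,(H_\theta-E_\theta)f\Psi\ra=\Big(\frac1{2m_1}+\frac1{2m_2}\Big)\big\||\nabla f|\Psi\big\|^2\le C .
\]
By \eqref{eq:U} and $|f|\le|r|$, it follows that $c\|f\Psi\|^2\le C+\alpha\|f\Psi\|$. Letting $L\to\infty$, we obtain $\|r\Psi\|\le C$.

On the core of Lemma \ref{lm:core} we have $\i[H_\theta,r]=u(0)$. Hence $r\Psi\in D(H_\theta)$ and $u(0)\Psi=\i(H_\theta-E_\theta)r\Psi$. Consequently,
\[
g^{-1}G(k)=R(k)\big(u(k)-u(0)\big)\Psi+\i r\Psi+\i R(k)\big(H_\theta-H_\theta(P-k)-|k|-\nu\big)r\Psi .
\]
By \eqref{eq:e1}--\eqref{eq:e3}, the last two with $k'=0$, we get $\|G(k)\|\le C$ for $0<|k|\le\Lambda$. The last term of \eqref{eq:pull} vanishes, and $\|\Psi\|_+\le C$. So Lemma \ref{lm:compact} applies to any sequence of normalized ground states.

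(b) Let $\Psi_n\to\Psi$ be the ground states. They are bounded in $\cD$, and $\nu_n(\cN+r^2)\ge0$. Thus $\la\Psi_n,H_\theta\Psi_n\ra\le E_{\theta_n}+o(1)$, which tends to $E_\theta$ by Lemma \ref{lm:forms}. The claim follows from the lower semicontinuity of closed forms.

(c) First let $\nu>0$. Take normalized vectors $\Psi_n$ in the spectral subspace of $H_\theta$ for $[E_\theta,E_\theta+1/n]$. Since $\nu(\cN+r^2)\le H_\theta+C$, the norms $\|r\Psi_n\|$ are bounded and $\|\cN^{1/2}(H_\theta-E_\theta)\Psi_n\|\to0$. Since $\|R(k)\|\le1/\nu$ for all $k$, the last term of \eqref{eq:pull} tends to zero in $\mathrm L^2$. The corresponding functions $G_n$ are uniformly bounded and Lipschitz. By Lemma \ref{lm:compact} a subsequence converges, and its limit is a ground state. The case $\nu=0$ follows from (a) and (b) by letting $\nu\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
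Let $m_1=m_2=m$. Corollary \ref{cor:EI} gives $E(0)\le E(P)$ and $\Sigma(0)\le\Sigma(P)$. With Proposition \ref{prop:bind}, this proves the inequality in (iii).

By Lemma \ref{lm:slope}, the function $E(P)-P^2/4m$ is concave. It lies above $E(0)-P^2/4m$, with equality at $P=0$. Its supporting plane at $0$ is therefore horizontal, and $E(P)\le E(0)+P^2/4m$.

The parameter $(m,m,P,0)$ is admissible as soon as
\[
E(P)-E(0)<\min(m\alpha^2/4,\,m).
\]
This holds for $|P|<m\min(\alpha,2)$, so Proposition \ref{prop:exist}(a),(c) completes the proof of (iii). It also holds if $E(P)=E(0)$. In that case $E(0)$ is an eigenvalue of $H(P)$, and $P=0$ by Proposition \ref{prop:unique}(b). This proves (ii).

By (iii) and Proposition \ref{prop:unique}(a), $E(0)$ is a simple eigenvalue, with an eigenvector $\Psi\in\cP$ of trivial kernel. Simultaneous rotations of $r$, the spins and the photons commute with $H(0)$. A one-dimensional representation of $SU(2)$ is trivial, so $\Psi$ has total angular momentum zero. Moreover, by (C1)--(C3),
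\[
\la\Psi,\sigma^{(1)}\cdot\sigma^{(2)}\Psi\ra=-\sum_{j}\la\Psi,\sigma_j\Psi\sigma_j\ra<0 .
\]
This proves (i).

Finally, by Proposition \ref{prop:exist}(c), ground states exist for all parameters near $(m,m,0,0)$. If (iv) were false, there would be parameters $\theta_n\to(m,m,0,0)$ such that each $H_{\theta_n}$ has two orthonormal ground states. By Proposition \ref{prop:exist}(a),(b), a subsequence of these pairs would converge to two orthonormal ground states of $H(0)$. This contradicts (i).
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{s:N}

(i) Write $\mathfrak h_N=\mathrm L^2(\R^3;\fs)$. Here $\R^3$ carries the center of mass, and $\fs$ consists of the antisymmetric spinor-valued functions of the positions relative to it. Call these relative positions $\xi_i$ for the electrons and $\zeta_j$ for the positrons. Let $r$ be the difference of the two centers of mass. We perform the fiber decomposition with the center of mass of the positrons in place of $x_2$. In the fiber, $x_i=r+\xi_i$ and $y_j=\zeta_j$, and the positrons have total momentum $P-P_\ph-p$.

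Let $\Theta$ be time reversal on $\fs$. It fixes positions and reverses momenta and spins. The map $u\otimes v\mapsto|u\ra\la\Theta v|$ identifies the fiber space with $\cK$. By \eqref{eq:J},
\[
H_N(P)=h_0+Jh_PJ+H_\ph-\sum_{i,j}\frac{\alpha}{|r+\xi_i-\zeta_j|},
\]
where
\[
h_P:=\frac1{2m}\sum_i\Big[\Big(p_{x_i}-\frac PN-gA(x_i)\Big)^2-g\sigma_i\cdot B(x_i)\Big]+\sum_{i<j}\frac{\alpha}{|x_i-x_j|}
\]
acts from the left. The form domain $\cD$ now also requires one derivative in $\xi$ and $\zeta$.

We check the ingredients of the proof of Proposition \ref{prop:pos}. The kinetic operator $K$ is affiliated with $\cM$: construct it first without antisymmetry, and note that it commutes with permutations. The truncated Zeeman terms and the truncated repulsion $\sum_{i<j}w_\ell(x_i-x_j)$ make up an element $b_\ell\in\cM$. The multiplication operator $\sum_{i,j}w_\ell(r+\xi_i-\zeta_j)$ is a superposition, with positive weights, of the maps
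\[
X\mapsto e^{\i k\cdot r}\rho_kX\rho_k^*,\qquad\rho_k:=\sum_ie^{\i k\cdot\xi_i}.
\]
These preserve $\cP$ by (C2) and Lemma \ref{lm:cone}. So Proposition \ref{prop:pos} holds for this system. Corollary \ref{cor:EI} and Lemma \ref{lm:kernel} follow from it as before. In particular, $E_N(0)\le E_N(P)$.

By the proof of Proposition \ref{prop:unique}(a), it remains to show that a projection $\Pi\in\cM$ commuting with $H_N(0)$ equals $0$ or $1$. Step 1 of Lemma \ref{lm:irred} is unchanged. It gives $\Pi=\pi\otimes1\otimes1$, where $\pi$ is a translation invariant projection on $\mathfrak h_N$, and $\Pi$ commutes with the form $H_N(0)-Jh_0J$.

Evaluate this form on vectors $u\otimes v\otimes\Omega$, where $v\in\fs$ is smooth, normalized and supported in $\{\max_j|\zeta_j|\le\epsilon\}$. Let $\varrho$ be the one-particle density of $v$, which has mass $N$. Let $h_{\mathrm S}$ be the Schr\"odinger operator obtained from $h_0$ by deleting $A$ and $B$. Using translation invariance, we see that $\pi$ commutes with the forms
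\begin{equation}\label{eq:probe}
h_{\mathrm S}-\alpha\sum_i\big(\varrho*|\cdot|^{-1}\big)(x_i-a),\qquad a\in\R^3 .
\end{equation}
Letting $|a|\to\infty$ shows that it commutes with both terms separately. Integrate the second against $\Delta f(a)$ and let $\epsilon\to0$. Then $\pi$ commutes with $S_f:=\sum_if(x_i)$ for every real $f\in C_c^\infty(\R^3)$.

Countably many $S_f$ separate the unordered configurations, so the $S_f$ generate all bounded symmetric functions. Hence $\pi$ is multiplication by a permutation covariant matrix $\pi(x)$ on $(\C^2)^{\otimes N}$, defined on the set of configurations of distinct points. Comparing $e^{-\i S_f}h_{\mathrm S}e^{\i S_f}$ with $h_{\mathrm S}$, we find that $\pi$ commutes with $\sum_i\nabla f(x_i)\cdot p_{x_i}$. Given a configuration of distinct points, choose $f$ linear near one of them and zero near the others. This shows that all first distributional derivatives of $\pi(x)$ vanish. The set of such configurations is connected, so $\pi(x)$ is constant.

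As in Step 3 of Lemma \ref{lm:irred}, $\pi$ must then commute with the Zeeman term:
\[
\sum_ie^{-\i k\cdot x_i}\,[\pi,\sigma_i]\cdot\big(k\wedge\varepsilon^\lambda(k)\big)=0
\]
for all $x$ and $\lambda$, and almost all $k$ with $|k|\le\Lambda$. For $k\ne0$, the $N$ exponentials are linearly independent functions of $x$. So $\pi$ commutes with every component of every $\sigma_i$, and it is a scalar.

(ii) Here no fiber decomposition is needed. Time reversal on $\mathfrak h_N$ identifies the Hilbert space with $\mathrm L^2(Q;\mathfrak S_2(\mathfrak h_N))$. This is $\mathrm L^2(\cM,\tau)$, where $\cM$ is the algebra of bounded measurable operator-valued functions on $Q$ and $\tau$ is the averaged trace. The cone consists of the functions that are positive almost everywhere, so $e^{-tH_\ph}$ preserves it.

The Hamiltonian is $h+JhJ+H_\ph-\sum_{i,j}\alpha|x_i-y_j|^{-1}$, with $h:=h_0+\sum_iU(x_i)$. We may assume $U\ge0$, and we include it in $K$. The truncated attraction is a positive superposition of the maps $X\mapsto\rho_kX\rho_k^*$, now with $\rho_k:=\sum_ie^{\i k\cdot x_i}$. Thus Proposition \ref{prop:pos}, Lemma \ref{lm:kernel} and the reduction to $\Pi=\pi\otimes1\otimes1$ hold as in (i).

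Translation invariance of $\pi$ is no longer available. It was used only to obtain \eqref{eq:probe} for every $a$. Here we get \eqref{eq:probe}, with $U$ included in $h_{\mathrm S}$, by taking a smooth positron state $v\in\mathfrak h_N$ supported in $\{\max_j|y_j|\le\epsilon\}$ and translating it by $a$. The rest of the argument is that of (i). \qed

\appendix
\section{}\label{s:app}

This appendix contains the technical facts used above, with the notation of Section \ref{s:proof}. Let $\mathcal C$ be the algebraic tensor product of $C_c^\infty(\R^3;\C^4)$ with the space of finite-photon vectors whose wave functions have compact support.

\begin{lemma}\label{lm:forms}
The forms of $H_\theta$ and $H_\theta+\alpha|r|^{-1}$ are closed and bounded below, and $\mathcal C$ is a form core. Their form norms are equivalent to $(\|X\|_+^2+\nu\la X,(\cN+r^2)X\ra)^{1/2}$, locally uniformly in $\theta$. The quantities $E_\theta$, $\Sigma_\theta$ and $\eta_\theta$ are continuous in $\theta$.
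\end{lemma}

\begin{proof}
The standard bound $\|\Phi(h)X\|\le2\||k|^{-1/2}h\|\,\|H_\ph^{1/2}X\|+\|h\|\,\|X\|$ gives $A(x)^2+B(x)^2\le C(H_\ph+1)$. Hence
\[
p^2\le2v_1^2+C(H_\ph+1),\qquad (p+P_\ph-P)^2\le2v_2^2+C(H_\ph+1),
\]
and the reverse bounds hold too. The Zeeman terms are infinitesimally form bounded by $H_\ph$, and $|r|^{-1}$ by $p^2$. Thus, for masses in a compact subset of $(0,\infty)^2$, the form $H_\theta+C$ is equivalent to
\[
v_1^2+v_2^2+H_\ph+\nu(\cN+r^2)+1,
\]
with constants independent of $P$ and $\nu$. The same is true without the Coulomb term. This proves the assertions about the forms.

A change of $(m_1,m_2,P)$ by a small amount $\delta$ changes the form by at most $C\delta(H_\theta+C)$, uniformly in $P$ and $\nu$. So $E_\theta$, $\Sigma_\theta$ and $\inf_{P'}E_\theta(P')$ are locally Lipschitz in these variables, uniformly in $\nu$. As functions of $\nu$, they are infima over $\mathcal C$ of non-decreasing affine functions. They are therefore concave, non-decreasing and upper semicontinuous, hence continuous.
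\end{proof}

\begin{lemma}\label{lm:slope}
The function $P'\mapsto E_\theta(P')-P'^2/2M$ is concave, and
\[
E_\theta(P-k)\ge E_\theta-(2\eta_\theta/M)^{1/2}|k|\qquad\text{for all }k\in\R^3 .
\]
\end{lemma}

\begin{proof}
With $V:=e^{\i(m_1/M)P'\cdot r}$, the form $V^*H_\theta(P')V-P'^2/2M$ is affine in $P'$. This gives concavity.

Fix a unit vector $\omega$ and $L>0$. The function $\gamma(s):=E_\theta(P-s\omega)-s^2/2M$ is concave. For $0\le s\le L$,
\[
E_\theta(P-s\omega)-E_\theta\ge\gamma(s)-\gamma(0)\ge\frac sL\big(\gamma(L)-\gamma(0)\big)\ge-s\Big(\frac{\eta_\theta}{L}+\frac{L}{2M}\Big).
\]
For $s\ge L$, the left side is at least $-\eta_\theta\ge-s\eta_\theta/L$. Now optimize over $L$.
\end{proof}

\begin{lemma}\label{lm:core}
$\mathcal C$ is an operator core for $H_\theta$.
\end{lemma}

\begin{proof}
Let $\Psi\in D(H_\theta)$ and $F_n:=f(\cN/n)$, where $f\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. The operator $F_n$ preserves the form domain. The commutators of $F_n$ with $A$ and $B$ have norm $O(n^{-1/2})$. For a component $v$ of $v_1$ or $v_2$, we have
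\[
[v^2,F_n]=2[v,F_n]v+[v,[v,F_n]] .
\]
The double commutator is bounded uniformly in $n$ and vanishes on $\{\cN<n-2\}$. Hence $F_n\Psi\in D(H_\theta)$ and $H_\theta F_n\Psi\to H_\theta\Psi$. So we may assume that $\Psi$ has at most $n$ photons.

Let $H_{\mathrm{free}}$ be $H_\theta$ with $g=\alpha=0$. On vectors with at most $n$ photons, $H_\theta-H_{\mathrm{free}}$ is a bounded operator from the form domain to $\cH$. This follows from the Coulomb gauge condition and Hardy's inequality. Thus $\Psi\in D(H_{\mathrm{free}})$, and it suffices to approximate $\Psi$ in the graph norm of $H_{\mathrm{free}}$ by vectors of $\mathcal C$ with at most $n$ photons. A cutoff in the photon momenta commutes with $H_{\mathrm{free}}$. After this cutoff, $H_{\mathrm{free}}$ is an infinitesimal perturbation of $(\frac1{2m_1}+\frac1{2m_2})p^2+\nu r^2$, for which $C_c^\infty$ is a core.
\end{proof}

\begin{lemma}\label{lm:pull}
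Assume \eqref{eq:U}, and let $\Psi$ lie in a bounded spectral subspace of $H_\theta$. Then \eqref{eq:pull} holds for almost every $k$.
\end{lemma}

\begin{proof}
Both $\Psi$ and $\Psi':=(H_\theta-E_\theta)\Psi$ belong to $D(H_\ph^{1/2})$. So $a_\lambda(k)\Psi$ and $a_\lambda(k)\Psi'$ are defined almost everywhere and are square integrable away from $k=0$. On $\mathcal C$ we have
\[
a_\lambda(k)v_1=v_1a_\lambda(k)-gh^A(r,k,\lambda),\qquad a_\lambda(k)v_2=(v_2+k)a_\lambda(k)-gh^A(0,k,\lambda),
\]
and $k\cdot h^A=0$. Let $Y\in\mathcal C$, and let $f$ be bounded with compact support away from $k=0$. Then $a^*(f)Y\in\mathcal C$. Apply these relations in $\la(H_\theta-E_\theta)a^*(f)Y,\Psi\ra=\la a^*(f)Y,\Psi'\ra$. Since $f$ is arbitrary, we obtain, for almost every $k$,
\[
\la R(k)^{-1}Y,a_\lambda(k)\Psi\ra=\big\la Y,\;gh^A(0,k,\lambda)\cdot u(k)\Psi+a_\lambda(k)\Psi'\big\ra .
\]
The operator $H_\theta(P-k)-H_\theta$ is infinitesimally $H_\theta$-bounded. By Lemma \ref{lm:core}, a single countable subset of $\mathcal C$ is therefore dense in the graph norm of every $H_\theta(P-k)$. For almost every $k$, the identity extends to all $Y$ in the domain of $R(k)^{-1}$. This is \eqref{eq:pull}.
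\end{proof}

\begin{lemma}\label{lm:compact}
Let $\|\Psi_n\|_++\|r\Psi_n\|$ be bounded. Suppose that
\[
a_\lambda(k)\Psi_n-h^A(0,k,\lambda)\cdot G_n(k)\to0\quad\text{in }\mathrm L^2(\R^3\times\{1,2\};\cH),
\]
where the $G_n$ are uniformly bounded on $0<|k|\le\Lambda$ and uniformly Lipschitz on each shell $\epsilon\le|k|\le\Lambda$. Then $(\Psi_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Since $h^A(0)\in\mathrm L^2$, the numbers $\la\Psi_n,\cN\Psi_n\ra$ are bounded for large $n$. Fix $\epsilon>0$. Divide $\{|k|\le\Lambda\}$ into a small ball around $0$ and finitely many small cells. Replace $G_n$ by $0$ on the ball and by one of its values on each cell. If the ball and the cells are small enough, this changes $h^A(0)\cdot G_n$ by at most $\epsilon$ in $\mathrm L^2$, for every $n$.

Let $\varpi$ be the finite rank projection onto the span of the restrictions of the $h^A_j(0)$ to the cells. Since $1-\Gamma(\varpi)\le\d\Gamma(1-\varpi)$,
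\[
\limsup_n\|(1-\Gamma(\varpi))\Psi_n\|^2\le\limsup_n\la\Psi_n,\d\Gamma(1-\varpi)\Psi_n\ra\le\epsilon^2 .
\]
So, for $L$ and $n$ large, $\Psi_n$ is within $2\epsilon$ of $\mathbf 1_{|r|\le L}\mathbf 1_{\cN\le L}\Gamma(\varpi)\Psi_n$. The operator $\mathbf 1_{\cN\le L}\Gamma(\varpi)$ has finite rank on $\cH_\ph$, and $\|p\Psi_n\|$ is bounded. By Rellich's theorem, the truncated sequence is relatively compact. As $\epsilon$ is arbitrary, so is $(\Psi_n)$.
\end{proof}

\end{document}
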